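\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\triv{{\mathbf 1}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
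\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Artin twists with non-trivial Schur index]{On the Birch--Swinnerton-Dyer conjecture for Artin twists with non-trivial Schur index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Birch--Swinnerton-Dyer conjecture, Bisatt and Dokchitser showed that $p$ divides $\ord_{s=1}L(E,\tau,s)$ for certain Artin representations $\tau$ of $C_q\rtimes C_{p^n}$. We prove this unconditionally, by showing that the order is zero, for all but finitely many twists in a large class of their cyclotomic towers. For $p=3$ this covers every elliptic curve $E/\Q$ and every such tower, once $q$ is large in terms of $E$. For larger $p$ we also need $E$ to be ordinary at $p$, and we must avoid ramification at a set of primes whose density is exponentially small in $q$. For $p=3$ and $E$ without complex multiplication, we obtain the rank part of the Birch--Swinnerton-Dyer conjecture for these twists, and the finite generation of the Mordell--Weil group over the tower. The proofs rest on a congruence modulo $q$ between Hilbert modular symbols.
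\end{abstract}

\maketitle

\section{Making the analytic rank zero}

Representation theory predicts restrictions on the zeros of some $L$-functions for which no analytic reason is known. Let $p$ and $q$ be distinct odd primes, and let $\tau$ be a faithful irreducible representation of a non-abelian Galois group $\Gal(F/\Q)\cong C_q\rtimes C_{p^n}$ with $p^n\nmid q-1$. Bisatt and Dokchitser \cite[Theorem 1.1]{BD} observed that the Schur index of $\tau$ is a multiple of $p$. They deduced from the Birch--Swinnerton-Dyer conjecture for Artin twists (Conjecture \ref{BSD}) that
\begin{equation}\label{pred}
\ord_{s=1}L(E,\tau,s)\equiv 0 \mod p
\end{equation}
for every elliptic curve $E/\Q$, and asked whether the conjecture can be avoided.

Their main examples \cite[Corollaries 1.2, 1.3]{BD} come from twisting one representation along the $p$-cyclotomic tower. For a large class of these towers we prove \eqref{pred} for all but finitely many twists, with no conjecture, by showing that the order of vanishing is $0$.

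We write $K_{p^n}$ for the subfield of degree $p^n$ of the cyclotomic $\Z_p$-extension $K_{p^\infty}/\Q$. A \emph{cyclotomic character} is a finite order character of $\Gal(K_{p^\infty}/\Q)$. Fix $r\ge1$. Let $\cF_q$ be the set of Galois extensions $F_0/\Q$ that contain $K_{p^r}$ and have group $C_q\rtimes C_{p^r}$, with $C_{p^r}$ acting faithfully; the examples just mentioned have $r=1$. Put $F_{p^n}=F_0K_{p^n}$. If $\tau$ is a faithful irreducible representation of $\Gal(F_0/\Q)$ and $\chi$ is cyclotomic of order $p^n\nmid q-1$, then $\tau\otimes\chi$ is a faithful irreducible representation of $\Gal(F_{p^n}/\Q)\cong C_q\rtimes C_{p^n}$, so \eqref{pred} is predicted for it.

For a finite set of primes $S$, let $t(S)$ be the least integer $t>r$ such that no prime of $S$ splits completely in $K_{p^t}$. We write $t(F_0)$ when $S$ is the set of primes that ramify in $F_0$. Finally, we call $E$ \emph{ordinary} at $p$ if $p\nmid a_p(E)$; this includes multiplicative reduction.

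\begin{theorem}\label{main}
Let $E/\Q$ be an elliptic curve. There are constants $q_0,c>0$, depending only on $E$, $p$ and $r$, such that the following holds for every prime $q>q_0$, every $F_0\in\cF_q$ and every faithful irreducible representation $\tau$ of $\Gal(F_0/\Q)$.

\noindent (i) If $p=3$, then for all but finitely many cyclotomic characters $\chi$,
$$
\ord_{s=1}L(E,\tau\otimes\chi,s)=0.
$$
(ii) The same is true for every odd $p$, provided that $E$ is ordinary at $p$ and $t(F_0)\le cq$.

\noindent (iii) For every odd $p$ and any reduction type, $L(E,\tau\otimes\chi,1)\neq0$ whenever $\chi$ is a cyclotomic character of order $p^n$ with $L(E,\chi,1)\ne0$ and
$$
t(F_0)+\ord_p(q-1)\le n\le 2cq .
$$
If $E$ does not have complex multiplication, then in (i) and (iii) the multiplicity of $\tau\otimes\chi$ in the Mordell--Weil group is also $0$ (in (i), for all but finitely many $\chi$). Thus Conjecture \ref{BSD} holds for these twists.
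\end{theorem}

\noindent This is deduced from Theorem \ref{criterion} in \S4. The condition on $F_0$ in (ii) is a weak one. A prime $\ell$ splits completely in $K_{p^t}$ exactly when $\ell^{p-1}\equiv1 \bmod p^{t+1}$. So the primes that are not allowed to ramify have density $p^{-\lfloor cq\rfloor}$, and all of them exceed $p^{cq/(p-1)}$. The hypothesis $L(E,\chi,1)\ne0$ in (iii) fails for only finitely many $\chi$, by Rohrlich's theorem.

One can also state a consequence that involves no twists. Its second half is a case of Mazur's conjecture \cite{Maz} on Mordell--Weil groups in cyclotomic $\Z_p$-extensions, over a non-abelian base field.

\begin{corollary}\label{towercor}
Under the hypotheses of Theorem \ref{main}(i) or (ii), the order of vanishing of $L(E/F_{p^n},s)$ at $s=1$ is bounded as $n\to\infty$. In case (i), if $E$ does not have complex multiplication, then $E(F_0K_{3^\infty})$ is finitely generated.
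\end{corollary}

If $q$ is small, or if the ramified primes split a long way up the tower, we still reach a proportion of the fields. Let $\cF_{q,S}$ be the finite set of those $F_0\in\cF_q$ that are unramified outside $S$.

\begin{theorem}\label{allq}
Let $E/\Q$ be an elliptic curve. There is a constant $\kappa>0$, depending only on $E$, $p$ and $r$, with the following property. Let $q\equiv1\bmod p^r$ be any prime, and let $S$ be a finite set of primes containing $p$ but not $q$. Let $\chi$ be a cyclotomic character of order $p^n$ with $n\ge t(S)+\ord_p(q-1)$ and $L(E,\chi,1)\ne0$. Then at least
$$
\kappa\, n^{-p^r}\,|\cF_{q,S}|-p^r
$$
of the fields in $\cF_{q,S}$ satisfy $L(E,\tau\otimes\chi,1)\ne0$ for all their faithful irreducible representations $\tau$. If $E$ is ordinary at $p$, then at least this many satisfy $L(E,\tau\otimes\chi',1)\neq 0$ for all such $\tau$ and all but finitely many cyclotomic $\chi'$.
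\end{theorem}

\noindent One can make $|\cF_{q,S}|$ arbitrarily large while keeping $t(S)=r+1$ (Remark \ref{many}). Hence for every $E$, every $p$, every $q\equiv 1\bmod p^r$ and every large $n$, the prediction \eqref{pred} is true for infinitely many fields with group $C_q\rtimes C_{p^n}$.

The method also applies outside the cyclotomic tower. For a prime $w$ of a number field, let $\tilde E(k_w)$ be the group of non-singular points over the residue field on the reduction of a minimal model at $w$.

\begin{theorem}\label{anyM}
Let $E/\Q$ be an elliptic curve. Let $M/\Q$ be cyclic of degree $p^n$, with a faithful character $\chi$ such that $L(E,\chi,1)\ne0$. The following holds for all but finitely many primes $q$ with $p^n\nmid q-1$. Suppose that $F\supset M$ has non-abelian Galois group $C_q\rtimes C_{p^n}$ over $\Q$, and that every prime $w$ that ramifies in $F/M$ satisfies $w\nmid q$ and $q\nmid|\tilde E(k_w)|$. Then $L(E,\tau,1)\ne0$ for every faithful irreducible representation $\tau$ of $\Gal(F/\Q)$. If $E$ does not have complex multiplication, then Conjecture \ref{BSD} holds for these $\tau$.
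\end{theorem}

\begin{example}
Take $r=1$ and a prime $q>q_0$ with $\ord_p(q-1)=1$. Take $F_0\in\cF_q$ in which every ramified prime $\ell$ has $\ell^{p-1}\not\equiv1\bmod p^3$, so that $t(F_0)=2$. There are infinitely many such fields. The $L$-functions $L(E,\tau\otimes\chi,s)$ have degree $2p$, and \eqref{pred} is predicted for $\chi$ of order $p^n$ with $n\geq2$. Theorem \ref{main} proves it for all $3\le n\le 2cq$ with $L(E,\chi,1)\ne0$. If $p=3$ or $E$ is ordinary at $p$, it also proves it for all large $n$.
\end{example}

\begin{remark}
Over abelian number fields, the analogues of Theorem \ref{main}(i) and Corollary \ref{towercor} are due to Rohrlich \cite{Ro84,Ro88} and Kato \cite{Ka}. Our $L$-functions belong to Hilbert modular forms of parallel weight $2$. Rohrlich \cite{Ro89} found non-vanishing twists of these by Hecke characters, but such characters need not come from the cyclotomic tower. For cyclotomic twists in weight $2$, non-vanishing appears as a hypothesis in, for instance, \cite[\S14]{LZ}.

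The ideas that we use have the following sources. Congruences between abelian and non-abelian twists are familiar from non-commutative Iwasawa theory \cite{DD}, and Hilbert modular periods are compared with those of $E$ through abelian twists in \cite{BoD}. Congruences modulo $q$ were used for the non-vanishing of Dirichlet twists of order $q$ by Fearnley, Kisilevsky and Kuwata \cite{FKK}. Summing over a whole group of such twists is the method of Kriz and Nordentoft \cite{KN}. Bounding divisibility by the size of modular symbols, as in Lemma \ref{size}, has been done for $\mu$-invariants \cite{Ch}.

Two recent preprints are used. Theorem \ref{main}(i) relies on the work of He and Yan \cite{HY} on Dirichlet twists, and the statements on Mordell--Weil groups rely on a theorem of Bullach and Honnor \cite{BH}. The other statements depend on neither.
\end{remark}

\begin{remark}
We do not prove \eqref{pred} for every $\tau$, and we say nothing about the order of a zero if there is one. We also do not remove the finiteness assumption on the Tate--Shafarevich group from the result on $\ell^\infty$-Selmer groups in \cite[Theorem 1.1(ii)]{BD}.
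\end{remark}

\begin{question}
Does Theorem \ref{main}(i) hold for all $p$ and $q$? For every $p$ and all large $q$, our proof would give it from the conjecture of He and Yan on the joint distribution of cusps \cite[Conjecture 1.2]{HY}. For small $q$ one needs to control the integer $D$ of Definition \ref{defJ}. This is a problem about integral period relations of the kind studied in \cite{TU}.
\end{question}

\section{Modular symbols over a cyclic field}

Fix $E/\Q$, with newform $f$. By the Manin--Drinfeld theorem there is a non-zero rational multiple $\Omega$ of the real period of $E$ such that
$$
[x]=\frac1\Omega\operatorname{Re}\Big(2\pi\int_0^\infty f(x+iy)\,dy\Big)\in\Z\qquad\text{for all }x\in\Q .
$$
Manin's continued fraction algorithm \cite{Ma72} writes $[a/b]$ as a sum of $O(\log 2b)$ terms from a fixed finite set, so $[a/b]=O(\log 2b)$. For an even primitive Dirichlet character $\chi$ of conductor $b$, Birch's formula reads
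\begin{equation}\label{birch}
\cL(\chi):=\sum_{a\bmod b}\bar\chi(a)\,[a/b]=\frac{g(\bar\chi)\,L^\circ(E,\chi,1)}{\Omega}.
\end{equation}
Here $g$ is the Gauss sum, and $L^\circ$ denotes a twisted $L$-function with the Euler factors removed at the primes where the character ramifies. These factors are finite and non-zero at $s=1$, so $L$ and $L^\circ$ vanish there together. Clearly $\cL(\chi)$ is an algebraic integer and $\cL(\chi)^\sigma=\cL(\chi^\sigma)$ for $\sigma\in\Gal(\overline\Q/\Q)$.

Now let $K/\Q$ be cyclic of degree $d=p^r$; it is totally real. By cyclic base change \cite{La}, $L(E/K,s)=\sum a(\mathfrak b)N\mathfrak b^{-s}$ is the $L$-function of a Hilbert newform $\mathbf f$ of parallel weight $2$ and trivial character. For a prime $v$ of $K$ the Euler polynomial is
$$
P_v(T)=1-a(v)T+\epsilon_vNv\,T^2,
$$
where $\epsilon_v=1$ if $E$ has good reduction at $v$ and $\epsilon_v=0$ otherwise. We identify finite order characters $\varphi$ of $\Gal(\overline K/K)$ with idele class characters, and write $\varphi(v)$ for the value on a uniformiser $\varpi_v$ when $\varphi$ is unramified at $v$. By Shimura's algebraicity theorem (\cite[Theorem 4.3]{Sh}, together with \cite{Ro89} in weight $2$),
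\begin{equation}\label{shimura}
L(E/K,\varphi,1)\ne0\iff L(E/K,\varphi^\sigma,1)\ne0\qquad(\sigma\in\Gal(\overline\Q/\Q)).
\end{equation}

The following analogue of \eqref{birch} goes back to Manin \cite{Ma76}; see also \cite{BG}. We include the proof because we need the exact factors for imprimitive characters. Fix a finite idele $\delta$ that generates the different of $K$, and let $\Cl_\fm$ be the narrow ray class group modulo $\fm$.

\begin{proposition}\label{symbols}
There is a finitely generated subgroup $\Lambda\subset\C$, depending only on $E$ and $K$, and there are numbers $I_\fm(A)\in\Lambda$ for all non-zero ideals $\fm$ and all $A\in\Cl_\fm$, such that for every character $\varphi$ of $\Cl_\fm$,
$$
\sum_{A\in\Cl_\fm}\varphi(A)I_\fm(A)=\varphi(\delta)^{-1}\,L^\circ(E/K,\varphi,1)\prod_{v|\fm}e_v .
$$
The factors $e_v$ are as follows, where $m=\ord_v\fm$ and $k$ is the exponent of $v$ in the conductor of $\varphi$.

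\noindent (i) If $k>0$, then $e_v=a(v^{m-k})\,\varphi_v(\varpi_v)^{m-k}\,g_v(\varphi)$. The Gauss sum $g_v(\varphi)$ does not depend on $\fm$, and is an algebraic integer dividing $Nv^k$.

\noindent (ii) If $k=0$ and $z=\varphi(v)$, then, with the convention $a(v^{-1})=0$,
$$
e_v=z^m\big(a(v^m)-(\epsilon_vz+z^{-1})\,a(v^{m-1})+\epsilon_v\,a(v^{m-2})\big).
$$
\end{proposition}

\begin{proof}
Let $\mathbf e$ be the standard additive character of $\A_K/K$. Let $\A_+^\times$ be the group of ideles that are positive at all real places, and $K_+^\times=K^\times\cap\A_+^\times$. As a function on $\PGL_2(\A_K)$, the newform has the expansion
$$
\mathbf f\begin{pmatrix}y&x\\0&1\end{pmatrix}=|y|\sum_{\alpha\in K_+^\times}a(\alpha y\delta\cO_K)\,e^{-2\pi\Tr(\alpha y_\infty)}\,\mathbf e(\alpha x)\qquad(y\in\A_+^\times),
$$
where $a$ vanishes on non-integral ideals. Let $x_\fm$ be the adele with component $\varpi_v^{-\ord_v\fm}$ at each $v|\fm$, and $0$ elsewhere. Let $U_\fm\subset\widehat\cO_K^\times$ be the group of units congruent to $1$ modulo $\fm$. Since $(u-1)x_\fm$ is integral for $u\in U_\fm$, the rule
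$$
y\longmapsto h(y)=\begin{pmatrix}y&yx_\fm\\0&1\end{pmatrix}
$$
defines a map from $K_+^\times\backslash\A_+^\times/U_\fm$ to the Hilbert modular variety $Y$ of the level of $\mathbf f$. The variety $Y$ does not depend on $\fm$.

The connected components $C_A$ of the source are indexed by $A\in\Cl_\fm$. Each is a quotient of $\R_{>0}^d$ by a group of units, homeomorphic to $\R\times(S^1)^{d-1}$, and its two ends map to cusps. So $C_A$ defines a class in the Borel--Moore homology group $H_d^{\rm BM}(Y,\Z)$, which is finitely generated. The holomorphic $d$-form attached to $\mathbf f$ decays rapidly at the cusps, and so defines a class in $H_c^d(Y,\C)$. (The quotient singularities of $Y$ do not matter with complex coefficients.) Its pull-back to $C_A$ is $i^d\,\mathbf f(h(y))\,d^\times y_\infty$. Hence the numbers
$$
I_\fm(A)=(2\pi)^d|\delta|\int_{C_A}\mathbf f(h(y))\,d^\times y_\infty
$$
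all lie in one finitely generated group $\Lambda$.

Give $U_\fm$ volume $1$. The sum in the proposition is the value at $s=1$ of the entire function
$$
(2\pi)^d|\delta|\int_{K_+^\times\backslash\A_+^\times}\mathbf f(h(y))\,\varphi(y)\,|y|^{s-1}d^\times y .
$$
For large $\operatorname{Re}s$ we insert the Fourier expansion, unfold, and replace $y$ by $\delta^{-1}y$. The result is
$$
(2\pi)^{d(1-s)}\Gamma(s)^d\,|\delta|^{1-s}\varphi(\delta)^{-1}\prod_vZ_v(s).
$$
For $v\nmid\fm$, the factor $Z_v(s)$ is the Euler factor of $L(E/K,\varphi,s)$. For $v|\fm$,
$$
Z_v(s)=\sum_{j\ge0}a(v^j)\varphi_v(\varpi_v)^jNv^{-js}G_j,\qquad
G_j=\sum_{u\in(\cO_K/v^m)^\times}\varphi_v(u)\,\mathbf e_v(u\varpi_v^{j-m}\delta_v^{-1}).
$$

If $k>0$, then $G_j=0$ unless $j=m-k$, and $G_{m-k}=Nv^{m-k}g_v(\varphi)$, where $g_v(\varphi)$ is a primitive Gauss sum modulo $v^k$. This gives (i).

If $k=0$, write $N=Nv$, $a_j=a(v^j)$ and $T=zN^{-s}$. Then $G_j$ is $0$ for $j<m-1$, it is $-N^{m-1}$ for $j=m-1$, and it is $N^m-N^{m-1}$ for $j\ge m$. So
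$$
Z_v(s)=N^m\sum_{j\ge m}a_jT^j-N^{m-1}\sum_{j\ge m-1}a_jT^j .
$$
The Hecke recursion gives $P_v(T)\sum_{j\ge i}a_jT^j=a_iT^i-\epsilon_vNa_{i-1}T^{i+1}$ for $i\geq 0$. Thus $P_v(T)Z_v(s)$ is a polynomial in $T$, and its value at $T=z/N$ is the expression in (ii).
\end{proof}

\begin{definition}\label{defJ}
Choose a $\overline\Q$-linear map $\lambda:\C\to\overline\Q$ such that $\lambda(\Lambda)$ consists of algebraic integers and $D=\lambda(\Omega^d)$ is a positive integer. To find one, start with any linear map sending $\Omega^d$ to $1$, and clear the denominators on a finite set of generators of $\Lambda$. Put
$$
J_\fm(\varphi)=\sum_{A\in\Cl_\fm}\varphi(A)\,\lambda(I_\fm(A)).
$$
We write $J(\varphi)$ when $\fm$ is the conductor of $\varphi$.
\end{definition}

The integer $D$ depends only on $E$ and $K$. By Proposition \ref{symbols}, $J_\fm(\varphi)$ is an algebraic multiple of $J(\varphi)$, and
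\begin{equation}\label{JL}
J(\varphi)\ne0\implies L(E/K,\varphi,1)\ne0 .
\end{equation}

\section{Birch--Swinnerton-Dyer conjecture and congruences modulo $q$}

The conjecture assumed in \cite{BD} is the following, in the case of elliptic curves over $\Q$. Here $\langle\,,\rangle$ is the inner product of characters.

\begin{conj}[Birch--Swinnerton-Dyer, Deligne--Gross; see \cite{Ro90}]\label{BSD}
If $\tau$ is a representation of $\Gal(F/\Q)$ for a finite Galois extension $F/\Q$, then $L(E,\tau,s)$ is entire and
$$
\ord_{s=1}L(E,\tau,s)=\langle E(F)\otimes\C,\tau\rangle .
$$
\end{conj}

A faithful irreducible representation of $C_q\rtimes C_{p^n}$ has only one-dimensional constituents modulo $q$. We use this to compare both sides of the conjecture with Dirichlet twists.

In this section $M/\Q$ is cyclic of degree $p^n$, and $K$ is its subfield of degree $d=p^r$, with $1\le r<n$. The prime $q\equiv1\bmod p$ is unramified in $M$. Let $\chi$ be a faithful character of $\Gal(M/\Q)$, let $\xi$ be its restriction to $Z=\Gal(M/K)$, and put
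$$
\cL_K(\chi)=\prod_\eta\cL(\chi\eta)\in\Z[\zeta_{p^n}],
$$
where $\eta$ runs over the characters of $\Gal(K/\Q)$. As $r<n$, the characters $\chi\eta$ are all faithful, and every non-trivial subgroup of $\Gal(M/\Q)$ meets $Z$ non-trivially. So the $\chi\eta$ and $\xi$ all ramify above exactly the same rational primes, and
\begin{equation}\label{factor}
L^\circ(E/K,\xi,s)=\prod_\eta L^\circ(E,\chi\eta,s).
\end{equation}

\begin{definition}
A prime $v$ of $K$ is \emph{harmless} if at least one of the following holds.

\noindent (a) It is unramified in $M$, and its residue degree in $M/K$ does not divide $q-1$.

\noindent (b) It does not divide $q$, and $q\nmid|\tilde E(k_w)|$ for the primes $w|v$ of $M$.
\end{definition}

In case (a), the order of $\xi(v)$ is a power of $p$ that does not divide $q-1$. Since $p\nmid q+1$, it does not divide $q^2-1$ either. So modulo any prime above $q$,
\begin{equation}\label{deg}
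\xi(v)^{\pm1}\text{ is not a root of a non-zero polynomial of degree $\le2$ over }\F_q .
\end{equation}

\begin{proposition}\label{cong}
Let $\Psi$ be a finite group of characters of $\Gal(\overline K/K)$ of exponent $q$, all unramified outside a set of harmless primes. If $E$ has bad reduction at $q$, suppose also that they are unramified above $q$. If $J(\psi\xi)=0$ for all non-trivial $\psi\in\Psi$, then $|\Psi|$ divides $D\cL_K(\chi)$ in $\Z[\zeta_{p^n}]$.
\end{proposition}

\begin{proof}
Let $\fm$ be the least common multiple of the conductors of the $\psi\xi$ for $\psi\in\Psi$. By orthogonality, $\sum_{\psi\in\Psi}J_\fm(\psi\xi)$ is $|\Psi|$ times an algebraic integer. The terms with $\psi\ne\triv$ vanish, so $|\Psi|$ divides $J_\fm(\xi)$. On the other hand, Proposition \ref{symbols}, \eqref{birch} and \eqref{factor} give
$$
J_\fm(\xi)=D\cL_K(\chi)\cdot\xi(\delta)^{-1}\prod_\eta g(\overline{\chi\eta})^{-1}\prod_{v|\fm}e_v .
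$$
Let $\fq$ be a prime of $\overline\Q$ above $q$. The Gauss sums are units at $\fq$, because $q$ is unramified in $M$. It remains to show that each $e_v$ is a unit at $\fq$.

Suppose that $\xi$ ramifies at $v$. Then $v\nmid q$, so the $\psi$ are at most tamely ramified at $v$, and $\ord_v\fm$ is the conductor exponent of $\xi$. Hence $e_v=g_v(\xi)$ is a unit.

Suppose that $\xi$ is unramified at $v$ and $v\nmid q$, and put $z=\xi(v)$. Some $\psi$ is tamely ramified at $v$, so $\ord_v\fm=1$ and $Nv\equiv1\bmod q$. Therefore
$$
-e_v=1-a(v)z+\epsilon_vz^2\equiv P_v(z)\mod\fq .
$$
In case (a) this is a unit by \eqref{deg}. In case (b), let $w|v$ be a prime of $M$. Then $P_v(z)$ divides the value $P_w(1)=\prod_{\zeta\in\langle z\rangle}P_v(\zeta)$ of the Euler polynomial of $E/M$ at $w$. As $Nw\equiv1\bmod q$, we have $P_w(1)\equiv|\tilde E(k_w)|\not\equiv0\bmod q$.

Finally, suppose that $v|q$. Then we are in case (a), and $E$ has good reduction at $v$. Since $K_v/\Q_q$ is unramified, $(1+q\cO_v)^q=1+q^2\cO_v$, so a ramified character of $K_v^\times$ of order $q$ has conductor exponent $2$. Using $a(v^2)\equiv a(v)^2\bmod q$, we find
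$$
e_v\equiv z\,(1-a(v)z)\,(z-a(v))\mod\fq ,
$$
which is a unit by \eqref{deg}.
\end{proof}

For the Mordell--Weil group we use the following consequence of Kato's Euler system. It is a special case of the weak main conjecture of Mazur and Tate, proved in \cite[\S1.1]{BH}. Let $b$ be the conductor of $M$, and let $\theta_M\in\Z[\Gal(M/\Q)]$ be the image of $\sum_{a\in(\Z/b\Z)^\times}[a/b]\sigma_a$, where $\sigma_a(\zeta_b)=\zeta_b^a$.

\begin{theorem}[Bullach--Honnor]\label{BHthm}
Suppose that $q>3$ is a prime of good reduction, that the image of Galois on $T_qE$ contains $\SL_2(\Z_q)$, and that the ratio of $\Omega$ to the real period is a $q$-adic unit. Then $\theta_M$ annihilates $\Sel_{q^\infty}(E/M)$.
\end{theorem}

We also need a local fact. Its proof follows Hazewinkel \cite{Ha}.

\begin{lemma}\label{norm}
Let $k/\Q_q$ be finite and unramified, and let $L/k$ be a ramified cyclic extension of degree $q$. If $E$ has good reduction at $q$, then $E(k)/N_{L/k}E(L)$ has dimension at most $2$ over $\F_q$.
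\end{lemma}

\begin{proof}
Let $\F$ be the residue field and $\hat E$ the formal group. There is an exact sequence
$$
\hat E(\fm_k)/N_{L/k}\hat E(\fm_L)\longrightarrow E(k)/N_{L/k}E(L)\longrightarrow\tilde E(\F)/q\tilde E(\F),
$$
and the last group has order at most $q$. We show the same for the first.

The norms include $q\hat E(\fm_k)=\hat E(\fm_k^2)$. The conductor exponent of $L/k$ is $2$, so the different has exponent $2(q-1)$. By \cite[V.3]{Se79}, $\Tr\fm_L=\fm_k$ and $\Tr\fm_L^2=\fm_k^2$. In particular, if $\pi$ is a uniformiser of $L$, then $\Tr\pi$ is a uniformiser of $k$.

The formal sum of $X_1,\dots,X_q$ is a symmetric power series with linear term $\sum X_i$. Group its monomials into orbits under cyclic permutation; the only fixed monomials are the powers of $X_1\cdots X_q$. It follows that, for $u\in\cO_k$, the norm of $u\pi$ in $\hat E$ is congruent to
$$
u\Tr\pi+\beta u^qN_{L/k}\pi \mod \fm_k^2,
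$$
with $\beta\in\Z_q$ independent of $u$. This is a non-zero additive polynomial of degree at most $q$ in $u\in\F$, so its image has index at most $q$ in $\fm_k/\fm_k^2$.
\end{proof}

\begin{theorem}\label{criterion}
There is a constant $q_0$, depending only on $E$ and $K$, such that the following holds for $q>q_0$. Let $F\supset M$ have Galois group $C_q\rtimes C_{p^n}$ over $\Q$, with $Z$ the kernel of the action on $C_q$. Suppose that
\begin{enumerate}
\item every prime that ramifies in $F/M$ lies above a harmless prime, and
\item $\cL_K(\chi)$ is not divisible by $q$ in $\Z[\zeta_{p^n}]$.
\end{enumerate}
Then $L(E,\tau,s)$ is entire and $L(E,\tau,1)\ne0$ for every faithful irreducible representation $\tau$ of $\Gal(F/\Q)$. If $E$ does not have complex multiplication, then no faithful character of the central subgroup $Z$ of $\Gal(F/\Q)$ occurs in $E(F)\otimes\C$. In particular $\langle E(F)\otimes\C,\tau\rangle=0$.
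\end{theorem}

\begin{proof}
Take $q_0$ larger than $D$ and the conductor of $E$. We have $\Gal(F/K)=C_q\times Z$. The faithful irreducible representations of $\Gal(F/\Q)$ are induced from the faithful characters of this cyclic group \cite[Proposition 3.1]{BD}. Their $L$-functions are those of twists of $\mathbf f$, and so are entire. Apply Proposition \ref{cong} to the group $\Psi$ of characters of $C_q$. By (2), $J(\psi\xi)\ne0$ for some non-trivial $\psi\in\Psi$. All faithful characters of $C_q\times Z$ are Galois conjugate to $\psi\xi$, so the first claim follows from \eqref{JL} and \eqref{shimura}.

Now suppose that $E$ does not have complex multiplication. By Serre's theorem \cite{Se72}, we can enlarge $q_0$ so that Theorem \ref{BHthm} applies. Then $E(F)[q]=0$, because $F/\Q$ is soluble and $\SL_2(\F_q)$ is perfect. The geometric component group of $E$ at a prime $w$ of $M$ has order at most $4$ or equal to $-\ord_wj(E)$, and the ramification indices in $M/\Q$ are powers of $p$. So we can also arrange, independently of $M$, that all these orders are prime to $q$.

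By inflation--restriction there is an exact sequence of $Z$-modules
\begin{equation}\label{control}
0\longrightarrow\Sel_{q^\infty}(E/M)\longrightarrow\Sel_{q^\infty}(E/F)^{C_q}\longrightarrow\bigoplus_wH_w .
\end{equation}
Here $w$ runs over the finite primes of $M$, and $H_w=H^1(F_{w'}/M_w,E(F_{w'}))$ for a prime $w'|w$ of $F$. The group $H_w$ is killed by $q$, and is dual to $E(M_w)/NE(F_{w'})$ by Tate local duality \cite[I.3]{Mi}.

As $q$ is unramified in $\Q(\zeta_{p^n})$, hypothesis (2) gives an embedding $\Q(\zeta_{p^n})\subset\overline\Q_q$ under which every $\cL(\chi\eta)$ is a unit. Tensor \eqref{control} with $\Z_q[\zeta_{p^n}]$ and take $\bar\xi$-eigenspaces for $Z$. This is exact since $q\nmid|Z|$. The first term becomes the sum of the $\overline{\chi\eta}$-eigenspaces for $\Gal(M/\Q)$. On these $\theta_M$ acts by the units $\cL(\chi\eta)$, so they vanish by Theorem \ref{BHthm}.

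We claim that the last term vanishes too. If $w$ is unramified in $F$, then $H_w$ embeds in the first cohomology of the component group \cite[I.3.8]{Mi}, and so is zero. Otherwise $w$ lies above a harmless prime $v$. If $v\nmid q$, then the dual of $H_w$ is a quotient of $E(M_w)/qE(M_w)\cong\tilde E(k_w)/q\tilde E(k_w)$. This group is zero in case (b), and always has dimension at most $2$. Together with Lemma \ref{norm}, this shows that $\dim_{\F_q}H_w\le2$ in case (a). Now $\bigoplus_{w|v}H_w$ is induced from the decomposition group of $v$ in $Z$. By \eqref{deg}, $\xi(v)^{\pm1}$ is not an eigenvalue of Frobenius on $H_w$. This proves the claim.

So the $\bar\xi$-eigenspace of $\Sel_{q^\infty}(E/F)$ has no non-zero $C_q$-invariants. It is a $q$-primary torsion group, and is therefore zero. Hence $\bar\xi$ does not occur in $E(F)\otimes\overline\Q_q$. As $E(F)\otimes\Q$ is a rational representation, no conjugate of $\bar\xi$ occurs either.
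\end{proof}

\begin{proof}[Proof of Theorem \ref{anyM}]
Since $p^n\nmid q-1$, the action on $C_q$ cuts out a proper subfield $K$ of $M$, and there are finitely many such subfields. The characters $\chi\eta$ are Galois conjugate to $\chi$, so $\cL_K(\chi)\ne0$. Thus all but finitely many $q$ are unramified in $M$, exceed $q_0$ and satisfy (2). Hypothesis (1) holds by case (b) of the definition, so Theorem \ref{criterion} applies.
\end{proof}

\section{Twists in the cyclotomic tower}

We now take $K=K_{p^r}$ and $M=K_{p^n}$, and check the two hypotheses of Theorem \ref{criterion}. What makes this useful is that $K$, and with it $D$ and $q_0$, stays fixed as $n$ grows. Let $\fp$ be the unique prime of $K$ above $p$. Its residue field is $\F_p$ and $q>p$, so every character of order $q$ is unramified at $\fp$.

\begin{lemma}\label{harmless}
If $n\ge t(S)+\ord_p(q-1)$, then every prime $v\ne\fp$ of $K$ above $S$ is harmless.
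\end{lemma}

\begin{proof}
Put $t=t(S)$. The rational prime below $v$ is unramified in $K_{p^n}$, and its decomposition group contains $\Gal(K_{p^n}/K_{p^{t-1}})$. This subgroup lies in $Z$ because $t>r$. So the residue degree of $v$ in $M/K$ is a multiple of $p^{n-t+1}$, which does not divide $q-1$.
\end{proof}

\begin{lemma}\label{size}
There is a constant $C\ge1$, depending only on $E$ and $p$, with the following property. Let $\chi$ be cyclotomic of order $p^n$, with $n\ge r+\ord_p(q-1)$ and $L(E,\chi,1)\ne0$. Then there is a prime $\fq|q$ of $\Q(\zeta_{p^n})$ such that
$$
q^{\ord_\fq\cL(\chi\eta)}\le Cn\qquad\text{for all characters $\eta$ of }\Gal(K/\Q).
$$
\end{lemma}

\begin{proof}
The conductor of $\chi$ is $p^{n+1}$. In \eqref{birch} each $p^n$-th root of unity occurs $p-1$ times, with coefficients of size $O(n)$. Rewrite the sum in the integral basis $\zeta_{p^n}^i$, $0\le i<p^n-p^{n-1}$. Each coordinate is then a difference of two sums of $p-1$ such coefficients, so it is an integer of absolute value at most $Cn$.

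These integers are not all zero. Hence the largest power $q^e$ that divides $\cL(\chi)$ is at most $Cn$. As $q$ is unramified in $\Q(\zeta_{p^n})$, some $\fq|q$ has $\ord_\fq\cL(\chi)=e$.

The decomposition group of $\fq$ is generated by $q$ in $(\Z/p^n\Z)^\times$. It consists of the classes congruent to $1$ modulo $p^{\ord_p(q-1)}$, and so contains those congruent to $1$ modulo $p^{n-r}$. Each $\chi\eta$ has the form $\chi^{1+jp^{n-r}}$. Thus all the $\cL(\chi\eta)$ have valuation $e$ at $\fq$.
\end{proof}

\begin{remark}
For $r=1$ the condition on $n$ in this lemma says that $p^n\nmid q-1$. So the condition that makes the Schur index non-trivial is also the one that makes the factors of $\cL_K(\chi)$ conjugate over $\Q_q$.
\end{remark}

In the ordinary case, one non-zero value gives almost all of them. This is the usual argument with the $p$-adic $L$-function \cite{Ma76}, in a form suited to $J$.

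\begin{lemma}\label{spread}
Suppose that $E$ is ordinary at $p$. Let $\psi$ be a character of $\Gal(\overline K/K)$ of order $q$, and put $\Gamma=\Gal(K_{p^\infty}/K)$. If $J(\psi\xi)\ne0$ for one non-trivial finite order character $\xi$ of $\Gamma$, then this holds for all but finitely many.
\end{lemma}

\begin{proof}
Embed $\overline\Q$ in $\overline\Q_p$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ that contains $\zeta_q$ and the finitely generated group $\lambda(\Lambda)$. Let $\mathfrak c$ be the conductor of $\psi$, which is prime to $\fp$. For $A\in\Cl_{\mathfrak c\fp^j}$, let $\gamma_A\in\Gamma$ be the image of an idele that represents $A$, and put
$$
\Theta_j=\sum_A\psi(A)\,\lambda(I_{\mathfrak c\fp^j}(A))\,\gamma_A\in\cO[[\Gamma]] .
$$
A non-trivial finite order character $\xi$ of $\Gamma$ has conductor $\fp^k$ with $k>0$. For $j\ge k$, Proposition \ref{symbols}(i) shows that $\xi(\Theta_j)=J_{\mathfrak c\fp^j}(\psi\xi)$ equals $a(\fp^{j-k})J(\psi\xi)$ times a root of unity. Moreover $a(\fp^i)\equiv a_p(E)^i\not\equiv0\bmod p$. Hence $|\xi(\Theta_j)|_p=|J(\psi\xi)|_p$ for all $j\geq k$.

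The ring $\cO[[\Gamma]]$ is compact, so a subsequence of the $\Theta_j$ has a limit $\Theta$. Then $|\xi(\Theta)|_p=|J(\psi\xi)|_p$ for every non-trivial $\xi$ of finite order. By hypothesis $\Theta\ne0$, so it has finitely many zeros by the Weierstrass preparation theorem.
\end{proof}

We need two results on Dirichlet twists. The first is Rohrlich's theorem that $L(E,\chi,1)\ne0$ for all but finitely many cyclotomic $\chi$ (\cite{Ro84,Ro88}; see \cite[Theorem 13.5(2)]{Ka}). The second follows from \cite[Theorems 1.5 and 1.12]{HY}. These identify the eventual $q$-adic valuation of the twisted values with a constant that is zero for all but finitely many $q$ \cite[\S1.2.1]{HY}.

\begin{theorem}[He--Yan]\label{HYthm}
Let $p=3$. For every sufficiently large prime $q$, the number $\cL(\chi)$ is coprime to $q$ for all but finitely many cyclotomic characters $\chi$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
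Take $q_0$ as in Theorem \ref{criterion} for $K=K_{p^r}$, and put $c=1/(3C)$. We apply that theorem to $F=F_{p^n}$. Hypothesis (1) holds for $n\ge t(F_0)+\ord_p(q-1)$, by Lemma \ref{harmless}.

(i) Enlarge $q_0$ so that Theorem \ref{HYthm} applies. Then hypothesis (2) holds for all large $n$.

(iii) Here $Cn<q$. By Lemma \ref{size}, some prime above $q$ divides none of the $\cL(\chi\eta)$, so hypothesis (2) holds.

In both cases, Theorem \ref{criterion} gives the statements on the $L$-function and on the Mordell--Weil group.

(ii) Choose $n_0$ such that $L(E,\chi,1)\ne0$ for all cyclotomic $\chi$ of order at least $p^{n_0}$. Enlarge $q_0$ so that $cq\ge n_0+\log_pq$ for $q>q_0$. Then $n=t(F_0)+\ord_p(q-1)+n_0$ is at most $2cq$, so (1) and (2) hold for this $n$, as in (iii). By Proposition \ref{cong}, $J(\psi\xi)\ne0$ for some non-trivial character $\psi$ of $\Gal(F_0/K)$ and a character $\xi$ of $\Gamma$ of order $p^{n-r}$.

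By Lemma \ref{spread} and \eqref{JL}, $L(E/K,\psi\xi',1)\ne0$ for all but finitely many finite order characters $\xi'$ of $\Gamma$. By \eqref{shimura}, the same is true for every other non-trivial character of $\Gal(F_0/K)$ in place of $\psi$. Finally, $\tau=\Ind_{K/\Q}\psi'$ for one of these characters $\psi'$, and $L(E,\tau\otimes\chi,s)=L(E/K,\psi'\cdot\chi|_\Gamma,s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{towercor}]
For $n>r$, the quotient $L(E/F_{p^n},s)/L(E/F_{p^{n-1}},s)$ is a product of functions $L(E,\chi,s)$ and $L(E,\tau\otimes\chi,s)$ with $\chi$ of order $p^n$. For large $n$ none of these vanishes at $s=1$, by Rohrlich's theorem and Theorem \ref{main}.

For the second claim, Theorem \ref{criterion} shows that for large $n$ no faithful character of $\Gal(F_{3^n}/F_0)$ occurs in $E(F_{3^n})\otimes\C$. So the rank of $E(F_{3^n})$ is constant from some layer $n_1$ on. The torsion subgroup of $E(F_0K_{3^\infty})$ is finite \cite{Ri}, of order $T$ say. If $P\in E(F_0K_{3^\infty})$ and $\sigma$ fixes $F_{3^{n_1}}$, then $\sigma P-P$ is torsion. Hence $TP\in E(F_{3^{n_1}})$, and the claim follows.
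\end{proof}

\begin{proof}[Proof of Theorem \ref{allq}]
For an injective homomorphism $\iota:\Gal(K/\Q)\to\F_q^\times$, let $\Psi_\iota$ be the group of characters $\psi$ of $\Gal(\overline K/K)$ that satisfy $\psi^q=\triv$, are unramified outside $S$, and on which $\Gal(K/\Q)$ acts through $\iota$. This is a finite $\F_q$-vector space. The fields in $\cF_{q,S}$ correspond bijectively to the lines in the various $\Psi_\iota$.

Call a line \emph{good} if it contains a non-trivial $\psi$ with $J(\psi\xi)\ne0$. The field of a good line has the required properties, by \eqref{JL}, \eqref{shimura} and Lemma \ref{spread}. It remains to count the good lines.

Put $B=D(Cn)^{p^r}$, and let $q^s$ be the least power of $q$ greater than $B$. By Lemma \ref{size}, $q^s$ does not divide $D\cL_K(\chi)$. So by Lemma \ref{harmless} and Proposition \ref{cong}, every $s$-dimensional subspace of $\Psi_\iota$ contains a good line.

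Suppose that $\dim\Psi_\iota\ge s$. Every line lies in the same number of $s$-dimensional subspaces, so the proportion of good lines is at least
$$
\rho=\frac{q-1}{q^s-1}\ge\frac{q-1}{qB}\ge\frac1{2B}.
$$
If $\dim\Psi_\iota<s$, then $\Psi_\iota$ has fewer than $1/\rho$ lines. In either case, a space $\Psi_\iota$ with $N$ lines has at least $\rho N-1$ good ones. There are fewer than $p^r$ choices of $\iota$, so the theorem holds with $\kappa=1/(2DC^{p^r})$.
\end{proof}

\begin{remark}\label{many}
There are infinitely many primes $\ell\equiv1\bmod q$ that split completely in $K_{p^r}$ but not in $K_{p^{r+1}}$. Let $S$ consist of $p$ and $h$ of these, so that $t(S)=r+1$. For each such $\ell$, the group $(\cO_K/\ell)^\times\otimes\F_q$ is the regular representation of $\Gal(K/\Q)$. The group $\cO_K^\times$ is generated by $p^r$ elements, so class field theory gives $\dim\Psi_\iota\ge h-p^r$ for every $\iota$. Hence $|\cF_{q,S}|\to\infty$ as $h\to\infty$.
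\end{remark}

\end{document}
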